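\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\mathbf e}
\newcommand{\vac}{|0\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Holomorphic Vertex Algebras on Curves of Large Genus}
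\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic vertex algebra $V$ has a canonical conformal block on every algebraic curve, with values in a power of the Hodge line. We determine its size at every point of the moduli space, up to a factor exponential in the genus. In particular, the genus $g$ partition function has Petersson norm at most $C^g$ on curves without short geodesics, and the correlation functions of permutation twist fields for $V^{\otimes n}$ have norm at most $C^n$. Unitarity is not assumed. The proof shows that the logarithm of the size is a cobordism invariant, up to an error linear in the volume, and then compares a cover of a curve with its Galois closure.
\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional conformal field theory lives on Riemann surfaces of all genera at once. Friedan and Shenker \cite{FrSh} proposed to regard the whole sequence of its partition functions as the theory itself, and in string theory the growth of this sequence governs the perturbation series \cite{Sh}. Vertex algebras give a precise meaning to each term of the sequence. Much less is known about the sequence as a whole.

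The conformal blocks of a vertex algebra on a curve are defined in \cite{FBZ}. Frenkel and Szczesny \cite{FS} extended the definition to Galois covers and twisted modules, in order to include orbifold models. The qualitative side of this theory is now well developed. For strongly rational vertex algebras the blocks form vector bundles with projectively flat connections \cite{DGT1,DGT2}, the sewing series converge \cite{Gui}, and strong rationality passes to orbifolds by all finite groups \cite{R}. If $V$ is holomorphic, of central charge $c=2k$, then the blocks on a curve $X$ form a line. Moreover there is a canonical block $\Phi_X$ with values in the $k$th power of the Hodge line of $X$. Its value $f_V(X)$ on the vacuum is the partition function, a Teichm\"uller modular form of weight $k$. This form is the subject of the work of Codogni \cite{Co} and of Carpi and Codogni \cite{CC}, which is the closest to ours.

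Orbifolds lead directly to large genus. A twisted block for $V^{\otimes n}$ and the symmetric group on a fixed curve amounts to a block for $V$ on a cover of degree $n$ \cite{BDM,Gui2}, and the genus of the cover typically grows like $n$. To our knowledge, no estimate of $\Phi_X$ which is uniform in the genus has been available for a general $V$. The sewing series is adapted to curves which can be cut into pairs of pants along short geodesics, whereas a curve of large genus may have no short geodesics at all.

In this paper we find the size of $\Phi_X$ for every curve $X$ of genus $g\ge2$. Let $A\subset H_1(X,\Z)$ be the lattice spanned by the short geodesics of $X$, and $\vol(A)$ its covolume in the Hodge metric. Insert basis vectors of bounded weight at $O(g)$ points spread evenly over the thick part of $X$. We prove (Theorem \ref{main}) that
\[
C^{-g}\le \vol(A)^k\cdot\max_v\|\Phi_X(v)\|\le C^g,
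\]
where the maximum is over these insertions and $C$ depends neither on $g$ nor on $X$. In particular, $\|f_V(X)\|\le C^g$ if $X$ has no short geodesics. We deduce that $\|f_V\|\le C^n$ on all covers of degree $n$ of a fixed curve with fixed branch points, and that the integral of $\|f_V\|^2$ over the thick part of the moduli space is at most $C^g(2g)!$. No unitary or real structure on $V$ is needed.

The proof has three steps. First, we combine $C_2$--cofiniteness with a sampling inequality for holomorphic sections. This makes the usual argument for the finite-dimensionality of conformal blocks \cite{AN} uniform in the curve. Next, we use the fact that the conformal vector vanishes in Zhu's algebra to show that any number of nodes can be smoothed at a bounded cost per node. It follows that the logarithm of the size of $\Phi$ on the boundary of a $3$--manifold of bounded geometry is bounded in absolute value by a multiple of the volume. Finally, we reduce to unramified covers of one fixed surface, and build the required $3$--manifold from the Galois closure of the cover.

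The result falls short of an asymptotic formula, since we do not find the best constants. The lower bound concerns the block and not the form $f_V$, which may vanish at $X$. We do not treat rational vertex algebras with several irreducible modules.

\section{Vertex algebras and conformal blocks}

By a curve we mean a compact Riemann surface, which need not be connected. Constants denoted by $C$, or implied by $O(\cdot)$, may change from line to line. They depend on $V$ and on the parameters in the statement at hand, but not on the curve or its genus.

\subsection{Holomorphic vertex algebras}

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a simple, rational, $C_2$--cofinite conformal vertex algebra with $V_0=\C\vac$, whose only irreducible module is $V$. Its central charge $c$ is divisible by $8$, and we put $k=c/2$. We fix a homogeneous basis of $V$ containing $\vac$, and write $\B_K$ for the set of basis vectors of weight at most $K$. If $I$ is a finite set, then $\B_K^I\subset V^{\otimes I}$ is the set of tensor products of such vectors, and $\wt v$ is the total weight of $v\in \B_K^I$.

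We need two algebraic facts. By \cite[Proposition 8]{GN}, there is an integer $h$ such that $V$ is spanned by the vectors
\begin{equation}\label{span}
a^1_{(-n_1)}\cdots a^r_{(-n_r)}\vac,\qquad n_1>\dots>n_r\ge1,\quad 1\le\wt a^i\le h.
\end{equation}
Next, Zhu's algebra \cite{Z} of $V$ is $\C$, and the class of the conformal vector $\omega$ in it is zero. Thus there are finitely many homogeneous vectors $a_i,b_i$ with
\begin{equation}\label{zhu}
\omega=\sum_i\Res_t\frac{(1+t)^{\wt a_i}}{t^2}\,Y(a_i,t)b_i .
\end{equation}
We fix $h\ge2$ so large that the $a_i$ and $b_i$ also have weight at most $h$.

\subsection{Recollections from \cite{FBZ}}

Let $\V$ be the vector bundle attached to $V$ on a curve $X$. Choose distinct points $x_i$, $i\in I$, meeting every component, and coordinates $z_i$ at them. A functional $\varphi$ on $V^{\otimes I}$ is a \emph{conformal block} if for each $v\in V^{\otimes I}$ there is a section $\Y_v$ of $\V^*$ over $X\setminus\{x_i\}$ whose Laurent expansion at $x_i$ is
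\[
a\longmapsto\varphi\bigl(Y^{(i)}(a,z_i)v\bigr).
\]
Here $Y^{(i)}$ acts on the $i$th factor. A block extends uniquely to any larger set of points, in such a way that inserting $\vac$ at the new points gives back $\varphi$. So we may speak of a block on $X$ without naming the points. The value of $\Y_v(a)$ at $y$ is the value of $\varphi$ on $v$ with $a$ inserted at $y$.

From now on we restrict $\Y_v$ to the subbundle $\V_{\le h}$ of finite rank. In a local coordinate it is given by its \emph{components} $\Y_v(b)$, $b\in\B_h$. Its pole at $x_i$ has order at most $h+\wt v_i$. The transition matrices of $\V_{\le h}$ are polynomials in the derivatives of the change of coordinate and in the inverse of the first derivative.

\subsection{The canonical block}

Let $\lambda_X=\det H^0(X,\Omega_X)$ be the Hodge line. A symplectic basis $\alpha_i,\beta_i$ of $H_1(X,\Z)$ determines normalized holomorphic differentials $\nu_i$, a period matrix $\Omega$, and a basis $\e=(\nu_1\wedge\dots\wedge\nu_g)^{\otimes k}$ of $\lambda_X^{\otimes k}$. It also determines a symmetric bidifferential with zero $\alpha$--periods and with only a double pole on the diagonal \cite{Fay},
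\[
B(z,w)=\frac1{(z-w)^2}+\frac{s(z)}6+O(z-w).
\]

Suppose we are given disjoint coordinate discs $|z_j|<1$, $|w_j|<1$ in $X$, away from the marked points, and numbers $0<|q_j|<1$. The \emph{plumbing} $X_q$ is obtained by removing the discs $|z_j|\le|q_j|$, $|w_j|\le|q_j|$ and identifying the remaining annuli by $z_jw_j=q_j$. We call these annuli the \emph{necks}. Their classes span a primitive isotropic sublattice of $H_1(X_q,\Z)$. On $X_q$ we use a symplectic basis in which $\alpha_1,\dots,\alpha_r$ is a basis of this sublattice and the pairs $\alpha_i,\beta_i$ with $i>r$ come from $X$.

\begin{theorem}[\cite{DGT1,DGT2,Gui,Co,CC}]\label{canonical}
Every curve $X$ carries a non-zero conformal block $\Phi_X$ with values in $\lambda_X^{\otimes k}$, with the following properties.
\begin{enumerate}
\item $\Phi_X$ is compatible with isomorphisms and disjoint unions, depends holomorphically on $X$, and equals $1$ on the vacuum if $X=\mathbb P^1$.
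\item The differential of the function $\Phi_X(v)/\e$, on the moduli space of pointed curves with coordinates, is the quadratic differential $Q_v/\e$, where
\begin{equation}\label{Q}
Q_v=\Bigl(\Y_v(\omega)(z)-\frac c{12}\,s(z)\,\Phi_X(v)\Bigr)dz^2 .
\end{equation}
\item $\Phi_{X_q}(v)/\e$ tends to $\Phi_X(v)/\e$ as $q\to0$.
\end{enumerate}
\end{theorem}

In (2), a quadratic differential $Q$ pairs with a Beltrami differential $\mu$ vanishing near the marked points by a constant multiple of $\int\mu Q$. It pairs with $q_j\partial/\partial q_j$ by the mean value of $z_j^2Q(z_j)$ over a circle in the $j$th neck.

We indicate how this formulation comes from the references. The blocks form a line bundle on the moduli space of stable pointed curves \cite{DGT2}. The Virasoro algebra defines a flat logarithmic connection on its tensor product with $\lambda^{\otimes k}$ \cite{DGT1}, and (2) is the equation of a flat section. The residues vanish because $V$ is the only irreducible module. Since the moduli space of stable curves is simply connected, a global flat section exists. Near the curves with rational components it is the sewing series, which converges \cite{Gui}, divided by the $c$th power of the partition function of the rank one Heisenberg algebra \cite{Co,CC}. The term $s/12$ in \eqref{Q} is the logarithmic derivative of that partition function. The two sides of (3) are flat along a boundary stratum and agree near the curves with rational components.

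We write $f_V(X)\in\lambda_X^{\otimes k}$ for the value of $\Phi_X$ on the vacuum.

\subsection{Metrics on the Hodge line}

Put $G=\operatorname{Im}\Omega$. The Hodge, or Petersson, metric is given by $\|\e\|=(\det G)^{k/2}$. Equip $H_1(X,\R)$ with the norm dual to the $L^2$ norm on harmonic forms. The Gram matrix of the $\alpha_i$ is then $G^{-1}$.

Let $A\subset H_1(X,\Z)$ be a primitive isotropic sublattice. Denote by $\vol(A)$ its covolume in $A\otimes\R$, with $\vol(0)=1$, and put
\begin{equation}\label{Anorm}
\|\cdot\|_A=\vol(A)^k\,\|\cdot\| .
\end{equation}
Choose the symplectic basis so that $\alpha_1,\dots,\alpha_r$ is a basis of $A$, and let $G_A=(G_{ij})_{i,j>r}$. Jacobi's formula for minors gives $\vol(A)^2=\det G_A/\det G$, so that $\|\e\|_A=(\det G_A)^{k/2}$. Set
\[
B_A(z,w)=B(z,w)-\pi\sum_{i,j>r}(G_A^{-1})_{ij}\,\nu_i(z)\nu_j(w).
\]
This bidifferential has zero periods along $A$. Define $s_A$ and $Q^A_v$ from $B_A$ as $s$ and $Q_v$ were defined from $B$. By Rauch's formula $d\Omega_{ij}=2\pi i\,\nu_i\nu_j$, we have
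\[
Q^A_v=Q_v+k\,(\partial\log\det G_A)\,\Phi_X(v).
\]
So $Q^A_v$ is the covariant derivative of $\Phi_X(v)$ for the Chern connection of $\|\cdot\|_A$. Along a path $X_t$ with tangent vector $\xi$ we therefore have, almost everywhere,
\begin{equation}\label{derivative}
\Bigl|\frac d{dt}\|\Phi_{X_t}(v)\|_A\Bigr|\le\|\langle Q^A_v,\xi\rangle\|_A .
\end{equation}

\begin{lemma}\label{kernel}
Let $U\subset\C$ be a domain embedded holomorphically in $X$, and let $d(z)$ be the distance from $z$ to $\partial U$. Then for $z,w\in U$
\[
\Bigl|B_A(z,w)-\frac1{(z-w)^2}\Bigr|\le\frac3{d(z)d(w)} .
\]
\end{lemma}

\begin{proof}
For $A=0$, $B_0$ is the Schiffer kernel. Up to sign, the singular integral operator with kernel $B_0/\pi$ sends a $(0,1)$--form $\bar\partial u+\bar\nu$, with $\nu$ holomorphic, to $\partial u$. It is a contraction in $L^2$. So is the Beurling transform, whose kernel is $1/\pi(z-w)^2$ up to sign. Hence the holomorphic kernel $B_0-(z-w)^{-2}$ defines an operator of norm at most $2\pi$ on $L^2(U)$. Testing it on the characteristic functions of discs about $z$ and $w$ gives the bound $2/d(z)d(w)$.

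The difference $B_A-B_0$ is $\pi\sum E_{ij}\nu_i(z)\nu_j(w)$, where $E=G^{-1}-(0\oplus G_A^{-1})$ is real and $0\le E\le G^{-1}$. The Bergman kernel $\sum (G^{-1})_{ij}\nu_i(z)\overline{\nu_j(z)}$ is at most $1/\pi d(z)^2$. By the Cauchy--Schwarz inequality, $|B_A-B_0|\le1/d(z)d(w)$.
\end{proof}

\subsection{The main theorem}

Let $X$ be a connected curve of genus $g\ge2$ with its hyperbolic metric, and let $\epsilon>0$ be small. Let $A_\epsilon\subset H_1(X,\Z)$ be spanned by the closed geodesics of length less than $\epsilon$, and let $X_\epsilon$ be the complement of their standard collars. Choose a maximal subset $\N\subset X_\epsilon$ whose points are at distance at least $\epsilon$ from each other. At each point of $\N$ take the coordinate given by a uniformization of $X$ by the unit disc, centered at that point.

\begin{theorem}\label{main}
For every sufficiently small $\epsilon$, and every $K$ sufficiently large in terms of $V$ and $\epsilon$, there is a constant $C$ such that for all $g\ge2$, all $X$ of genus $g$ and all choices of $\N$,
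\[
C^{-g}\le\vol(A_\epsilon)^k\max_{v\in\B_K^{\N}}\|\Phi_X(v)\|\le C^g .
\]
\end{theorem}

The theorem will be proved in Section \ref{mainproof}.

\section{Bounded curves}

The proof passes through disconnected curves and through components of genus $0$ and $1$. We therefore measure curves by triangulations instead of hyperbolic metrics.

\subsection{Models and nets}\label{models}

A \emph{model} is a closed oriented simplicial surface $\Sigma$, each face of which is an equilateral triangle of side $1$. It has a natural metric and complex structure. We write $|\Sigma|$ for the number of faces.

\begin{definition}
A curve $X$ is \emph{$D$--bounded over $\Sigma$} if the vertices of $\Sigma$ have degree at most $D$, and $X$ is identified with $\Sigma$ by a $D$--quasiconformal homeomorphism.

A \emph{$D$--disc} in $X$ is a Jordan domain with a chosen center, which contains the ball of radius $1/D$ about the center and lies in the ball of radius $1/4$ about it. Distances are measured in $\Sigma$. A \emph{$D$--net} is a family of disjoint $D$--discs such that each point is within distance $D$ of one of the centers.
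\end{definition}

We equip each $D$--disc with a conformal map $z$ onto the unit disc which vanishes at the center. A family of disjoint $D$--discs has $O(|\Sigma|)$ members. In the same way, the open star of a vertex $p$ has a conformal coordinate $\zeta_p$ centered at $p$. The \emph{core} of the star is the set where the barycentric coordinate of $p$ is at least $1/3$. The cores cover $X$, and every $D$--disc lies in a star, at a definite distance from its boundary.

We use the following \emph{compactness principle}. Fix $D$ and a radius. Any sequence of $D$--bounded curves, with base vertices and families of disjoint $D$--discs, has a subsequence along which the neighborhoods of the base vertices of this radius are combinatorially the same, and the charts and transition functions converge locally uniformly to those of a Riemann surface. Indeed, there are finitely many combinatorial types. The normalized quasiconformal maps $\zeta_p$ form a compact family of homeomorphisms \cite{LV}. For a disc lying in the star of $p$, the map $\zeta_p\circ z^{-1}$ is bounded and univalent, with derivative at $0$ bounded below.

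If $\eta$ is a section of $\V_{\le h}^*$, let $|\eta|(x)$ be the largest absolute value of its components at $x$ in the charts $\zeta_p$ whose cores contain $x$. On the part $|z|\le1/2$ of a $D$--disc, compactness shows that $|\eta|$ is comparable to the largest component in the coordinate $z$, with a constant $C_1=C_1(D)\ge1$.

\subsection{Covolumes}

The next lemma is an estimate of the kind used for regulators in \cite{BSV}.

\begin{lemma}\label{covolume}
Let $X$ be $D$--bounded over $\Sigma$, and let $A$ be spanned by the classes of disjoint simple closed curves. Then $\vol(A)\ge C^{-|\Sigma|}$, and this inequality does not require the bound on the degrees of vertices. If each of the curves is the core of an annulus of modulus at least $1/D$, then also $\vol(A)\le C^{|\Sigma|}$.
\end{lemma}

\begin{proof}
The square of the norm of the class of a curve is at most its extremal length. So the upper bound follows from Hadamard's inequality.

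Let $Z^1$ be the lattice of integral $1$--cocycles on $\Sigma$, with the $\ell^2$ norm. It is the orthogonal complement of the boundaries of the faces, so its covolume is at most $3^{|\Sigma|/2}$. As $A$ is primitive, the restriction map $Z^1\to\Hom(A,\Z)$ is onto. Its kernel is an integral lattice and has covolume at least $1$. Hence $\Hom(A,\Z)$ has covolume at most $3^{|\Sigma|/2}$ for the quotient norm. A real cocycle is represented by its Whitney form, whose $L^2$ norm on $X$ is at most $C$ times its $\ell^2$ norm. So the norm dual to that of $A\otimes\R$ is at most $C$ times the quotient norm. This gives $\vol(A)^{-1}\le C^{|\Sigma|}$.
\end{proof}

\subsection{A sampling inequality}

Let $X$ be $D$--bounded, with a $D$--net $\N$. Let $\PP$ be a further family of $D$--discs, disjoint from each other and from those of $\N$. We call them \emph{holes}. Let $X^\circ$ be the complement of the parts $|z|<1/4$ of the holes. Let $X^*$ be the complement of the parts $|z|<1/2$ of all discs of $\N\cup\PP$.

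Consider sections $\eta$ of $\V^*_{\le h}$ which are holomorphic near $X^\circ$, apart from poles at the centers of $\N$. Put $|\eta|_*=\max_{X^*}|\eta|$. We say that $\eta$ is \emph{$M$--regular} if $|\eta|\le M|\eta|_*$ on the annulus $1/4\le|z|\le1/2$ of every hole.

\begin{lemma}\label{sampling}
Given $D$ and $M$, there is an integer $m\ge1$ with the following property. If $\eta$ is $M$--regular and its poles have order at most $P$, then $|\eta|_*\le C\gamma$. Here $C=C(D,M,P)$, and $\gamma$ is the largest absolute value of a coefficient of $z^j$, $j<m$, in a component of $\eta$ at a center of $\N$.
\end{lemma}

It will be important that $m$ does not depend on $P$.

\begin{proof}
Put $M'=\max(M,C_1(C_1+2))$. We claim that there is $\delta>0$ for which no section $\eta$ has all of the following properties: $|\eta|_*=1$; $|\eta|\le M'$ outside the parts $|z|<1/4$ of all discs; $|\eta|\le\delta$ on the annulus $1/4\le|z|\le1/3$ of every disc of $\N$.

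Otherwise take examples with $\delta\to0$. Apply the compactness principle, with radius $D+3$, near a point $x$ where $|\eta|_*$ is attained. By Montel's theorem we get a limit section which is non-zero at the limit of the points $x$ and vanishes on the annuli in the discs of the net. But $x$ can be joined to one of these annuli within the domain of the limit section: take a path of length at most $D$ to a center, and detour along the circles $|z|=1/2$. This contradicts the identity theorem.

Choose $m$ with $C_1(C_1+1)(2/3)^m\le\delta/2$. Let $\eta$ be as in the lemma, with $|\eta|_*=1$. In a disc of $\N$ write $\eta=\eta'+\eta''$, where $\eta'$ consists of the terms $z^j$ with $j<m$. For $1/4\le|z|\le1/2$ the components of $\eta'$ are at most $\gamma'=(P+m)4^P\gamma$. Suppose that $\gamma'\le\min(1,\delta/2C_1)$. By the Schwarz lemma, the components of $\eta''$ are at most $(C_1+1)(2|z|)^m$ for $|z|\le1/2$. Then $\eta$ has the three properties above, which is impossible. Thus $\gamma$ is bounded below.
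\end{proof}

\section{The size of a conformal block}

\subsection{Reduction to bounded weights}

We keep $X$, $\N$ and $\PP$ as above. Let $X'$ be any curve containing a neighborhood of $X^\circ$. Take a conformal block on $X'$ and insert fixed vectors at finitely many points of $X'\setminus X^\circ$. What remains is a functional $\varphi$ on $V^{\otimes\N}$, the vectors being inserted at the centers of $\N$. We say that $\varphi$ is \emph{$M$--regular} if all its sections $\Y_v$ are $M$--regular. When there are no holes this condition is empty. Put
\[
[\varphi]_{K,R}=\max_{v\in\B_K^{\N}}R^{-\wt v}|\varphi(v)| .
\]
If $\varphi$ has values in a Hermitian line, absolute values are understood as norms.

\begin{proposition}\label{reduction}
Given $D$ and $M$, there is $K_0=K_0(D,M)$ with the following property. For every $K\ge K_0$ there are $R\ge1$ and $C$ such that
\[
|\varphi(v)|\le R^{\wt v}[\varphi]_{K_0,R},\qquad |\Y_v|_*\le CR^{\wt v}[\varphi]_{K_0,R}
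\]
for all $M$--regular $\varphi$ and all $v\in\B_K^{\N}$.
\end{proposition}

\begin{proof}
Take $m$ from Lemma \ref{sampling}, and put $l=h+m$ and $K_0=l(h+l)$. A vector \eqref{span} with $n_1<l$ has weight less than $K_0$. So each basis vector of weight greater than $K_0$ is a linear combination of vectors $a_{(-n)}u$ of the same weight, with $a\in\B_h$, $\wt a\ge1$, $n\ge l$ and $u$ a basis vector. Fix such an expression for each of them.

Let $\mathcal S$ be the set of tensor products of basis vectors in which all factors have weight at most $K$, except that one factor may have weight up to $K+l$. Let $v'\in\B_K^{\N}$. The coefficient of $z^j$ in $\Y_{v'}(b)$ at a center is obtained by applying $b_{(-j-1)}$ to one factor of $v'$ and evaluating $\varphi$. For $j<m$ this operator raises the weight by at most $l-1$. Only finitely many structure constants of $V$ occur, and the poles have order at most $K+h$. So Lemma \ref{sampling} gives
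\begin{equation}\label{step}
|\Y_{v'}|_*\le C\max\{|\varphi(v'')| : v''\in\mathcal S,\ \wt v''<\wt v'+l\}.
\end{equation}

Now let $v\in\mathcal S$ have a factor of weight greater than $K_0$. Express a factor of the largest weight through vectors $a_{(-n)}u$. Replacing this factor by $u$ gives a tensor $v'\in\B_K^{\N}$ with $\wt v'\le\wt v-l$. The corresponding term of $\varphi(v)$ is the coefficient of $z^{n-1}$ in $\Y_{v'}(a)$. By Cauchy's inequality on $|z|=1/2$ and \eqref{step},
\[
|\varphi(v)|\le C'\max\{|\varphi(v'')| : v''\in\mathcal S,\ \wt v''<\wt v\},
\]
where $C'$ depends only on $D$, $M$ and $K$. Take $R=\max(1,C')$. Induction on the weight proves the first inequality for all $v\in\mathcal S$. The second then follows from \eqref{step}.
\end{proof}

\subsection{Independence of the net}

For a block $\varphi$ on $X$ itself, write $|\varphi|_{\N,K}=\max_{v\in\B_K^{\N}}|\varphi(v)|$. By Proposition \ref{reduction}, this is positive if $\varphi\ne0$ and $K\ge K_0(D,1)$.

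\begin{proposition}\label{nets}
Let $X$ be $D$--bounded over $\Sigma$, let $\N,\N'$ be $D$--nets, and let $K,K'\ge K_0(D,1)$. Then $|\varphi|_{\N',K'}\le C^{|\Sigma|}|\varphi|_{\N,K}$ for every block $\varphi$ on $X$.
\end{proposition}

\begin{proof}
If $\N=\N'$, this follows from Proposition \ref{reduction}, because the total weights are $O(|\Sigma|)$.

Suppose next that the discs of $\N'$ are disjoint from those of $\N$, and regard them as holes. For $u\in\B_{K'}^{\N'}$ put $\varphi_u(v)=\varphi(v\otimes u)$. The sections of $\varphi_u$ have poles of order at most $K'+h$ at the centers of the holes. By the maximum principle, all $\varphi_u$ are $M$--regular for some $M=M(D,K')$. Apply Proposition \ref{reduction} with this $M$ and with $K_1=K_0(D,M)$ in place of $K$.

If $u$ has a factor other than $\vac$, express it by \eqref{span} through vectors $a_{(-n)}b$, with $a\in\B_h$ and $b$ of smaller weight. Cauchy's inequality on the circle $|z|=1/2$ of that hole gives
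\[
[\varphi_u]_{K_1,R}\le C\max\{[\varphi_{u'}]_{K_1,R} : u'\in\B_{K'}^{\N'},\ \wt u'<\wt u\}.
\]
After $O(|\Sigma|)$ steps we reach the vacuum. Hence $|\varphi(u)|\le C^{|\Sigma|}|\varphi|_{\N,K_1}$, and the first case applies.

In general, replace every disc of $\N$ and $\N'$ by its part $|z|<r$. This rescales the values of $\varphi$ by factors $e^{O(|\Sigma|)}$. Only a bounded number of discs meet a given face. So for small $r=r(D)$ every face contains a Euclidean disc of definite radius which avoids the shrunken discs. These form a third net, and we apply the second case twice, with a larger $D$. The first case returns us to the original $K$.
\end{proof}

\begin{definition}
If $X$ is $D$--bounded over $\Sigma$, we put
\[
\Psi(X)=\log\max_{v\in\B_K^{\N}}\|\Phi_X(v)\|,
\]
where $\N$ is a $D$--net, $K\ge K_0(D,1)$ is fixed, and the norm is the Hodge norm. For a model with its own complex structure we write $\Psi(\Sigma)$.
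\end{definition}

By Proposition \ref{nets}, the choices change $\Psi(X)$ only by $O(|\Sigma|)$, and so does replacing $D$ by a larger constant. The function $\Psi$ is additive under disjoint unions.

\section{Deformation and plumbing}

\subsection{Quasiconformal deformations}

\begin{proposition}\label{qc}
If $X$ and $X'$ are $D$--bounded over the same model $\Sigma$, then $\Psi(X)=\Psi(X')+O(|\Sigma|)$.
\end{proposition}

\begin{proof}
After enlarging $D$, choose two disjoint nets. Consider the complex structure which agrees with that of $X$ on the discs of the first net, and with that of $X'$ elsewhere. Passing through it, we may assume that the structures of $X$ and $X'$ agree on the discs of a net $\N$.

Let $\mu$ be the Beltrami coefficient of $X'$ relative to $X$, and let $X_t$ correspond to $t\mu$, $0\le t\le1$. The curves $X_t$ are $D^3$--bounded. The tangent vector of this path is a Beltrami differential which is bounded in terms of $D$ and vanishes on the discs of $\N$.

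Take $K=K_0$ and $R$ from Proposition \ref{reduction}, and put $F(t)=[\Phi_{X_t}]_{K,R}$. By that proposition and Lemma \ref{kernel}, the coefficient of $Q^0_v$ in the chart $\zeta_p$ is at most $CR^{\wt v}F(t)$ on the part of the core outside the discs. Summing over the cores and using \eqref{derivative}, we get $|F'(t)|\le C|\Sigma|F(t)$ almost everywhere. As $F$ is positive and locally Lipschitz, $\log F(1)-\log F(0)=O(|\Sigma|)$. Finally, $\log F(t)=\Psi(X_t)+O(|\Sigma|)$.
\end{proof}

In particular, suppose that two models of bounded degree are related by an orientation-preserving homeomorphism with a given bi-Lipschitz constant. A net of small discs in one is a net in the other, so $\Psi(\Sigma)=\Psi(\Sigma')+O(|\Sigma|)$.

\subsection{Smoothing the nodes}

This is the step which uses \eqref{zhu}. On modules, that relation expresses $L_0$ through non-zero modes of the $a_i$ and $b_i$ (compare \cite[Lemma 4.1]{DRXZ}). Such modes are small in the middle of a long neck.

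\begin{proposition}\label{plumbing}
Let $X$ be $D$--bounded over $\Sigma$, with a net $\N$ and a family of holes grouped in pairs. Let $X_q$ be the plumbing along the holes, with $0<|q_j|\le2^{-7}$, and let $A$ be the lattice spanned by the necks. Then for $K$ sufficiently large in terms of $D$,
\[
\log\max_{v\in\B_K^{\N}}\|\Phi_{X_q}(v)\|_A=\Psi(X)+O(|\Sigma|),
\]
uniformly in $q$.
\end{proposition}

\begin{proof}
All norms in this proof are $\|\cdot\|_A$. We work on one neck $zw=q$ and omit its index.

We first check regularity. For a section $\eta$ on the neck, call the functions $z^{\wt b}\eta(b)$ its \emph{scaled components} in the coordinate $z$. At a point $z_0$ they are the components in the local coordinate $t=z/z_0-1$. The corresponding coordinate for $w$ is $-t/(1+t)$. So the scaled components in $z$ and in $w$ are related by a constant invertible matrix, independent of $q$. The maximum principle on $2|q|\le|z|\le1/2$ now shows that the scaled components of a holomorphic $\eta$ are at most $C|\eta|_*$ there. Hence $\Phi=\Phi_{X_q}$ is $M$--regular for some $M=M(D)$.

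The same holds after a vector of $\B_h$ has been inserted at a point $y$ with $|y|=1/8$. Indeed, we can multiply the scaled components by $(z-y)^{2h}$, and $|z-y|$ lies between $1/16$ and $1$ on the annuli $1/4\le|z|\le1/2$ and $1/4\le|w|\le1/2$. By symmetry, it also holds for an insertion on the circle $|w|=1/8$. Fix an $M$ which serves in all these cases. Take $K=K_0$ and $R$ from Proposition \ref{reduction}. For $v\in\B_K^{\N}$ put $E=R^{\wt v}[\Phi]_{K,R}$. We claim that
\begin{equation}\label{neck}
\|y^2Q^A_v(y)\|_A\le C|q|^{1/2}E\qquad\text{for }|y|=|q|^{1/2}.
\end{equation}

Let $F_i(x,y)$ be the value of $\Phi$ on $v$ with $x^{\wt a_i}a_i$ inserted at $z=x$ and $y^{\wt b_i}b_i$ inserted at $z=y$. It is holomorphic for $x\ne y$. Suppose that $|y|=1/8$ or $|y|=8|q|$, and let $\varphi_y$ be the functional obtained by making only the second insertion. Its values are scaled components of the sections of $\Phi$, so $[\varphi_y]_{K,R}\le C[\Phi]_{K,R}$. Applying Proposition \ref{reduction} to $\varphi_y$, we obtain
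\[
\|F_i(x,y)\|_A\le CE\qquad\text{for }|x|=1/2\text{ and for }|x|=2|q| .
\]
By the maximum principle in $y$, this holds whenever $8|q|\le|y|\le1/8$. The substitution $x=y(1+t)$ in \eqref{zhu} gives
\[
y^2\,\Y_v(\omega)(y)=\sum_i\Res_{x=y}\frac{xy}{(x-y)^2}F_i(x,y)\frac{dx}x .
\]
The residue is the difference of the integrals over $|x|=1/2$ and $|x|=2|q|$. When $|y|=|q|^{1/2}$, the kernel $xy/(x-y)^2$ is $O(|q|^{1/2})$ on both circles. This bounds the first term of $Q_v^A$ as required.

For the second term, consider $zz'\bigl(B_A(z,z')-(z-z')^{-2}\bigr)$. By Lemma \ref{kernel}, it is bounded by an absolute constant when $|z|$ and $|z'|$ lie between $2|q|$ and $1/2$. Its Laurent series in $z$ has no constant term, because $B_A$ has zero period around the neck. By Cauchy's inequalities it is $O(|q|^{1/2})$ for $|z|=|q|^{1/2}$. Setting $z=z'=y$ proves \eqref{neck}.

Now put $F(t)=[\Phi_{X_{tq}}]_{K,R}$ for $0<t\le1$. There are $O(|\Sigma|)$ necks, so \eqref{derivative} and \eqref{neck} give
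\[
|tF'(t)|\le C|\Sigma|\,t^{1/2}F(t).
\]
Since $t^{-1/2}$ is integrable, $\log F(1)-\log F(t)=O(|\Sigma|)$ uniformly in $t$. As $t\to0$, the matrix $G_A$ tends to the imaginary part of the period matrix of $X$ \cite{Fay}. By Theorem \ref{canonical}(3), $F(t)$ tends to $[\Phi_X]_{K,R}$, computed in the Hodge norm of $X$. This proves the proposition for $K=K_0$, and Proposition \ref{reduction} extends it to larger $K$.
\end{proof}

Take a model $\Sigma$ of bounded degree, and as holes the discs of radius $1/8$ about the centers of some of its faces, grouped in pairs. Remove their parts $|z|<1/2$, and join each pair of boundary circles by a flat cylinder, so as to obtain $\Sigma_q$ with all $q_j=2^{-7}$. We say that a model $\Sigma'$ of bounded degree is obtained from $\Sigma$ by \emph{adding tubes} if it arises in this way. We allow orientation-preserving homeomorphisms with bounded bi-Lipschitz constants before and after the operation.

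\begin{corollary}\label{tubes}
If $\Sigma'$ is obtained from $\Sigma$ by adding tubes, then $\Psi(\Sigma')=\Psi(\Sigma)+O(|\Sigma|)$.
\end{corollary}

\begin{proof}
A net in $\Sigma$ disjoint from the holes gives a net in $\Sigma'$. Combine Propositions \ref{qc} and \ref{plumbing} with \eqref{Anorm} and Lemma \ref{covolume}.
\end{proof}

\section{Cobordisms and Galois covers}

\subsection{Boundaries of $3$--manifolds}

\begin{proposition}\label{cobordism}
Let $W$ be a compact oriented triangulated $3$--manifold with $N$ tetrahedra, at most $D$ of which meet at any vertex. Then $\Psi(\partial W)=O(N)$.
\end{proposition}

\begin{proof}
Use the handle decomposition dual to the triangulation. Its handles of index $0,1,2,3$ correspond to the tetrahedra and to the interior faces, edges and vertices respectively. What is left of $W$ is a collar of $\partial W$. Let $\Sigma$ be the boundary of the union of the handles of index $0$ and $1$.

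On the one hand, $\Sigma$ is obtained from $N$ spheres by adding a tube for each interior face. On the other hand, it is obtained from $\partial W$ and a sphere around each interior vertex by adding a tube for each interior edge. Both descriptions are assembled from finitely many types of local pieces, so the bi-Lipschitz constants depend only on $D$. Each sphere contributes $O(1)$ to $\Psi$. By Corollary \ref{tubes}, $\Psi(\Sigma)=O(N)$ and $\Psi(\Sigma)=\Psi(\partial W)+O(N)$.
\end{proof}

\subsection{Unramified covers}

To apply Proposition \ref{cobordism} we need cobordisms of linear size (see \cite{CDMW} for the general problem of quantitative null-cobordism). The following construction is a geometric form of averaging over a finite group, the device which makes the bounded cohomology of amenable groups vanish \cite{Gr}.

\begin{proposition}\label{covers}
Let $S$ be a fixed connected model of positive genus. For every unramified cover $\widetilde S\to S$ of degree $n$ we have $\Psi(\widetilde S)=O(n)$.
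\end{proposition}

\begin{proof}
Let $H$ be the monodromy group of the cover, and $m=|H|$. The constants below depend on $S$, but not on $n$ or $m$.

Choose a graph $\Gamma\subset S$ with one vertex, whose complement is an open disc. Let $W_0$ be the manifold $S\times[0,2]$ with a small open ball around the vertex of $\Gamma\times\{1\}$ removed. What remains of $\Gamma\times\{1\}$ is a union of disjoint arcs with ends on the new boundary sphere. By van Kampen's theorem, the complement of the arcs has fundamental group $\pi_1(S\times\{0\})*\pi_1(S\times\{2\})$. Let the first factor act trivially on the set $H$, and the second by left multiplication through the monodromy. This defines a cover $W\to W_0$ of degree $m$, branched along the arcs. The total space is a compact oriented $3$--manifold, and
\[
\partial W=mS\sqcup Z .
\]
Here $mS$ denotes the $m$ copies of $S$ lying over $S\times\{0\}$. The surface $Z$ consists of the Galois closure of $\widetilde S$, which lies over $S\times\{2\}$, and of the part lying over the sphere.

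We triangulate $W$ with $O(m)$ tetrahedra and bounded degrees. Fix a triangulation of $W_0$ in which each arc has a neighborhood of the form (triangle)$\times$(interval), and lift it outside these neighborhoods. The preimage of one neighborhood is a union of products $\Delta_j\times$(interval), where $\Delta_j$ is a polygon with $3j$ sides and the numbers $j$ add up to $m$. Triangulate $\Delta_j$ using concentric polygons, each with about half as many sides as the previous one. This takes $O(j)$ triangles and has bounded degrees. It remains to subdivide the resulting prisms.

Pull back $\widetilde S$ along the projection $W\to W_0\to S$. We obtain an unramified cover $\widetilde W\to W$ of degree $n$, with $O(nm)$ tetrahedra and the same degree bound. This cover is trivial over the Galois closure. It is also trivial over the rest of $Z$, which projects into a disc in $S$. Thus $\partial\widetilde W=m\widetilde S\sqcup nZ$. Proposition \ref{cobordism}, applied to $\widetilde W$ and to $W$, gives
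\[
m\Psi(\widetilde S)+n\Psi(Z)=O(nm),\qquad m\Psi(S)+\Psi(Z)=O(m).
\]
Eliminating $\Psi(Z)$ and dividing by $m$, we get $\Psi(\widetilde S)=n\Psi(S)+O(n)$.
\end{proof}

\subsection{Arbitrary bounded curves}

\begin{theorem}\label{bounded}
If $X$ is $D$--bounded over $\Sigma$, then $\Psi(X)=O(|\Sigma|)$.
\end{theorem}

\begin{proof}
By Proposition \ref{qc} we may take $X=\Sigma$. The barycentric subdivision of $\Sigma$ maps onto the sphere made of two triangles. This is a cover of degree $n=3|\Sigma|$, branched over three points, and all its local degrees divide $d=D!$. So its monodromies $\sigma_1,\sigma_2,\sigma_3$ satisfy $\sigma_i^d=1$. Removing discs around the three points, we get an unramified cover of a pair of pants.

Take $d$ copies of the pair of pants and three spheres with $d$ boundary circles each. Glue the $i$th boundary circle of the $j$th copy to the $j$th boundary circle of the $i$th sphere. The result is a closed connected surface $S$ which depends only on $D$, and we fix a triangulation of it. Since $\sigma_i^d=1$, the $i$th sphere has an unramified cover with monodromy $\sigma_i^{-1}$ around each boundary circle. So our cover of the pairs of pants extends to an unramified cover $\widetilde S\to S$ of degree $n$.

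Cut $\widetilde S$ along the preimages of the gluing circles, which have bounded length, and cap the cuts with discs. We obtain $d$ copies of $\Sigma$, together with at most $3n$ surfaces, each of which covers one of the three spheres with degree at most $d$. The latter have bounded size. The surface $\widetilde S$ is recovered by adding tubes. By Corollary \ref{tubes}, $\Psi(\widetilde S)=d\Psi(\Sigma)+O(n)$, and Proposition \ref{covers} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

The standard collar of a geodesic of length less than $\epsilon$ is conformally an annulus $\rho<|u|<1$, with $\rho\le e^{-1/\epsilon}$ for small $\epsilon$. Its boundary circles have length close to $2$. Attach two unit discs to $X_\epsilon$ in place of each collar, using the coordinates $u$ and $\rho/u$. We obtain a curve $X_0$, of which $X$ is a plumbing.

Near the boundary circles the hyperbolic metric is uniformly comparable to the flat metric of these coordinates, with bounded derivatives. Extend it over the discs with bounded curvature, so that it is the flat metric on their inner halves. Multiply all lengths by $1/\epsilon$. Then $X_0$ has area $O(g)$, while its curvature is bounded and its injectivity radius is bounded below by absolute constants. It is therefore bi-Lipschitz to a model $\Sigma$ with $|\Sigma|=O(g)$, where the bi-Lipschitz constant and the degree bound are absolute (see, e.g., \cite{BDG}).

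Let $r>0$ be a small absolute constant. Take as holes the discs of radius $r\epsilon$ about the centers of the attached discs. Take as a net the discs of hyperbolic radius $r\epsilon$ about the points of $\N$. These satisfy the conditions of Section \ref{models} for some $D=D(\epsilon)$. The coordinates of the net differ from those in the theorem by a factor of fixed modulus. In the coordinates of the holes we have $X=(X_0)_q$, with $|q_j|\le e^{-1/\epsilon}/(r\epsilon)^2$. This is at most $2^{-7}$ for small $\epsilon$. The necks span $A_\epsilon$. By Proposition \ref{plumbing} and Theorem \ref{bounded},
\[
\log\max_{v\in\B_K^{\N}}\|\Phi_X(v)\|_{A_\epsilon}=\Psi(X_0)+O(g)=O(g).
\]
In view of \eqref{Anorm}, this is the assertion of the theorem.\qed

\section{Partition functions and permutation orbifolds}

\subsection{Growth of the partition function}

Let $\mathcal M_g^{\epsilon}$ be the part of the moduli space where all closed geodesics have length at least $\epsilon$.

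\begin{corollary}\label{partition}
For every $\epsilon>0$ there is $C$ such that $\|f_V\|\le C^g$ on $\mathcal M_g^\epsilon$ for all $g\ge2$, and
\[
\int_{\mathcal M_g^\epsilon}\|f_V\|^2\,d\mathrm{vol}_{WP}\le C^g(2g)! .
\]
\end{corollary}

\begin{proof}
We may take $\epsilon$ small. On $\mathcal M_g^\epsilon$ we have $A_\epsilon=0$, so the first bound is contained in Theorem \ref{main}. The Weil--Petersson volume of $\mathcal M_g$ is at most $C^g(2g)!$ \cite{Gru}.
\end{proof}

If $V$ is attached to an even unimodular lattice, $f_V$ is its Siegel theta series restricted to Jacobians. The corollary applies equally to the Moonshine Module and to any other holomorphic vertex algebra, whether or not a formula for $f_V$ is known.

\begin{remark}
For small $\epsilon$ the exponential order cannot be improved. Plumb $2g-2$ copies of a sphere with three fixed holes along a trivalent graph. The function $f_V/\e$ is holomorphic on the polydisc $|q_j|\le2^{-7}$ and equals $1$ at the origin. So it has absolute value at least $1$ at a point with all $|q_j|=2^{-7}$. Such curves lie in $\mathcal M_g^\epsilon$ for a fixed $\epsilon$, and on them $\|\e\|=\vol(A)^{-k}\ge C^{-g}$ by Lemma \ref{covolume}.
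\end{remark}

\subsection{Twist fields}

Let the symmetric group act on $V^{\otimes n}$ by permuting the factors. A cover $X'\to X$ of degree $n$ determines a Galois cover of $X$, and hence a space of twisted conformal blocks in the sense of \cite{FS}. The twisted module for a permutation is a tensor product of copies of $V$, one for each cycle \cite{BDM}, and $\Phi_{X'}$ gives such a twisted block (see \cite{Gui2} for this correspondence over $\mathbb P^1$). Its value on the lowest weight vectors, the correlation function of the twist fields, is $f_V(X')$.

\begin{corollary}
Fix a curve $X$ and a finite subset of it. There is $C$ such that $\|f_V(X')\|\le C^n$ for every cover $X'\to X$ of degree $n$ which is unramified outside this subset, whatever the orders of ramification.
\end{corollary}

\begin{proof}
Fix a model for $X$ in which the given points are non-adjacent vertices. It lifts to a model for $X'$ with $O(n)$ faces and the same quasiconformal constant, though the degrees of its vertices may be large. Consider a component of $X'$ of degree $n'$. Its genus is $O(n')$, and by Lemma \ref{covolume} every lattice spanned by disjoint simple closed curves on it has covolume at least $C^{-n'}$.

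If the genus is at least $2$, Theorem \ref{main} now gives $\|f_V\|\le C^{n'}$. In genus $0$ we have $f_V=1$. In genus $1$, $f_V/\e$ is a classical holomorphic modular form and is bounded on the standard fundamental domain. There $\|\e\|=\vol(\Z\alpha_1)^{-k}$, so the same bound holds. It remains to multiply over the components.
\end{proof}

Taking $X=\mathbb P^1$ with three branch points, we see that $\log\|f_V\|$ is bounded above, on all curves defined over $\overline{\mathbb Q}$, by a constant multiple of the Belyi degree.

\end{document}
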